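\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\unth}{\underline\theta}
\let\phi\varphi

\title{Geometric optics and spreading rates in the non-local\\ cane toads equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-local cane toads equation with the unbounded motility $\theta^p$, $p>0$, for initial conditions that need not be compactly supported. We prove that the logarithm of the rescaled solution converges to the unique variational solution of a non-local Hamilton-Jacobi equation. This gives the exact spreading rate in terms of the initial tails. For $p=1$ and a population introduced in a bounded region, the front is at $(\alpha^*+o(1))t^{3/2}$, with $\alpha^*\approx1.315$, if the initial trait distribution decays faster than exponentially, while every tail $e^{-\lambda\theta}$ gives a strictly larger constant. That constant is linearly determined exactly when $\lambda\le 9/\sqrt{41+28\sqrt7}$.
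\end{abstract}

\section{Introduction}

Cane toads at the edge of the Australian invasion have longer legs than those in older populations, and the edge advances faster today than it did at first \cite{PBWS}. The model of \cite{BCMV} accounts for this by treating motility as a heritable trait $\theta\ge\unth>0$. With a general power law for the diffusivity, it reads
\begin{equation}\label{toads}
n_t=\theta^pn_{xx}+n_{\theta\theta}+n(1-\rho),\qquad
\rho(t,x)=\int_{\unth}^\infty n\,d\theta,\qquad n_\theta(t,x,\unth)=0,
\end{equation}
for $t>0$ and $x\in\R$. Here $p>0$, and the original model is $p=1$. We set $\nu=1+p/2$, and are interested in the front position
\[
X_m(t)=\max\{x:\rho(t,x)\ge m\},\qquad m\in(0,1).
\]

For bounded traits, the front has a finite speed, given by the linearized equation \cite{BC,Turanova,BHRdelay}. For unbounded traits and $p=1$, the linearization predicts the position $\frac43t^{3/2}$ \cite{BCM}. This prediction is correct when the competition is local in $\theta$ \cite{BMR,BHR}, and local models with general motilities are treated in \cite{HPS}. Less is known about \eqref{toads}, which has no comparison principle. For $p=1$ and compactly supported data, Bouin, Henderson and Ryzhik \cite{BHR} proved that $\limsup X_m(t)/t^{3/2}$ is at most $4/3$, and is at least $8/3^{7/4}-o(1)$ as $m\to0$.

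The closest work to ours is that of Calvez, Henderson, Mirrahimi, Turanova and Dumont \cite{CHMTD}, on front-like data with bounded initial traits. They found that the relevant constant is $\alpha^*\approx1.315$, in a weak sense: the first point where $\rho\le1/2$ lies behind $(\alpha^*+\delta)t^{3/2}$ along one sequence of times, and a small level set lies ahead of $(\alpha^*-\delta)t^{3/2}$ along another. They left open the problem of finding an equation for the long time behavior, and proposed as a candidate the case $p=1$ of
\begin{equation}\label{HJ}
u_t+\theta^pu_x^2+u_\theta^2+\1_{\{\min_{\theta'}u(t,x,\theta')>0\}}=0 .
\end{equation}
We justify \eqref{HJ} for decaying initial conditions, and use it to find how the spreading rate depends on their tails.

\subsubsection*{The Hamilton-Jacobi limit}

For $z=(x,\theta)\in\HH=\R\times[0,\infty)$, write $|z|=\theta+|x|^{1/\nu}$. Throughout, the initial condition is measurable, has positive mass, and satisfies
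\begin{equation}\label{data}
0\le n_0(z)\le Ce^{-c|z|}
\end{equation}
for some $C,c>0$. Let $\mu_\eps$ be the image of $n_0\,dx\,d\theta$ under $(x,\theta)\mapsto(\eps^\nu x,\eps\theta)$. We call $u_0:\HH\to[0,\infty]$ the \emph{profile} of $n_0$ along a sequence $\eps\to0$ if, for every $z$,
\[
u_0(z)=\lim_{r\to0}\liminf_{\eps}\big(-\eps\log\mu_\eps(B_r(z))\big)
=\lim_{r\to0}\limsup_{\eps}\big(-\eps\log\mu_\eps(B_r(z))\big).
\]
By a diagonal argument over a countable family of balls, every sequence has a subsequence with a profile. Profiles are lower semicontinuous, with $u_0(0)=0$ and $u_0(z)\ge c|z|$. If $n_0$ has only one profile, then it is homogeneous: $u_0(\sigma^\nu x,\sigma\theta)=\sigma u_0(x,\theta)$ for $\sigma>0$.

We assume that the spatial tail has no flat spots: every profile satisfies
\begin{equation}\label{H}
\liminf_{y\to x}\frac{u_0(y,0)-u_0(x,0)}{|y-x|^{2/\nu}}=-\infty
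\qquad\text{whenever $x\ne0$ and $u_0(x,0)<\infty$.}
\end{equation}
This is automatic in two cases. It is void if $n_0$ is compactly supported in $x$, whatever its dependence on $\theta$. It also holds, by homogeneity, if $p<2$ and $n_0$ has only one profile.

The action of an absolutely continuous path $\gamma=(x,\theta):[s,t]\to\HH$, and the time it spends ahead of a front $\tau:\R\to[0,\infty)$, are
\[
K(\gamma)=\int_s^t\Big(\frac{\dot x^2}{4\theta^p}+\frac{\dot\theta^2}4\Big)dr,\qquad
A_\tau(\gamma)=|\{r\in[s,t]:r\le\tau(x(r))\}|,
\]
with $0/0=0$. Set
\begin{equation}\label{utau}
u_\tau(t,z)=\inf\{u_0(\gamma(0))+K(\gamma)-A_\tau(\gamma):\ \gamma:[0,t]\to\HH,\ \gamma(t)=z\}.
\end{equation}
We say that a continuous function $\tau$ is an \emph{arrival time} for $u_0$ if, for $t>0$, the number $\min_\theta u_\tau(t,x,\theta)$ is positive when $t<\tau(x)$ and zero when $t\ge\tau(x)$. In that case \eqref{utau} is the Lax-Oleinik formula for \eqref{HJ}.

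\begin{theorem}[{\bf Geometric optics in the non-local model}]\label{t:HJ}
Assume \eqref{data} and \eqref{H}, and let $u_0$ be the profile of $n_0$ along a sequence $\eps\to0$. Then $u_0$ has exactly one arrival time $\tau$. Along this sequence,
\[
-\eps\log n\Big(\frac t\eps,\frac x{\eps^\nu},\frac\theta\eps\Big)\longrightarrow u_\tau(t,x,\theta)
\quad\text{locally uniformly in }(0,\infty)\times\HH .
\]
The function $\rho^\eps(t,x)=\rho(t/\eps,x/\eps^\nu)$ tends to $0$ locally uniformly in $\{0<t<\tau(x)\}$. Its average over $[x-\sqrt\eps,x+\sqrt\eps]$ tends to $1$ locally uniformly in $\{t>\tau(x),\ x\neq0\}$.
\end{theorem}

\subsubsection*{The spreading rate}

\begin{theorem}[{\bf Acceleration for general tails}]\label{t:rate}
Assume in addition that $n_0$ has only one profile. Then $\tau(x)=(|x|/\alpha_\pm)^{1/\nu}$ for $\pm x\ge0$, where $\alpha_\pm\in(0,\infty)$ depend only on $p$ and $u_0$, and
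\[
\lim_{t\to\infty}\frac{X_m(t)}{t^\nu}=\alpha_+\qquad\text{for every }m\in(0,1).
\]
If $u_0$ is even in $x$, then $\alpha_+$ is the only positive zero of
\begin{equation}\label{U}
U(\alpha)=\min\big\{u_0(\gamma(0))+K(\gamma)-|\{s:|x(s)|\ge\alpha s^\nu\}|:\ \gamma:[0,1]\to\HH,\ x(1)=\alpha\big\}.
\end{equation}
\end{theorem}

When $p=1$ and $u_0=+\infty$ away from the origin, \eqref{U} is the problem that defines $\alpha^*$ in \cite{CHMTD}, since one may replace $x(s)$ by $|x(s)|$. It turns out that this constant is very sensitive to the tail in the trait variable.

\begin{theorem}[{\bf The effect of the trait tail}]\label{t:tail}
Let $p=1$ and $m\in(0,1)$. Let $n_0$ satisfy \eqref{data} and be compactly supported in $x$, and set $\mathcal T(\theta)=\int_\theta^\infty\int_\R n_0\,dx\,d\theta'$.

(i) We have $X_m(t)/t^{3/2}\to\alpha^*$ if and only if $\theta^{-1}\log\mathcal T(\theta)\to-\infty$. In all other cases $\limsup X_m(t)/t^{3/2}>\alpha^*$.

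(ii) If $\theta^{-1}\log\mathcal T(\theta)\to-\lambda\in(-\infty,0)$, then $X_m(t)/t^{3/2}\to\alpha(\lambda)$. The function $\alpha(\lambda)$ decreases strictly to $\alpha^*$ as $\lambda\to\infty$. With $\bar\lambda=\min(\lambda,1)$,
\begin{equation}\label{linear}
\alpha(\lambda)\le\frac{3+\bar\lambda^2}{3\sqrt{\bar\lambda}},
\quad\text{with equality if and only if}\quad
\lambda\le\lambda_c=\frac9{\sqrt{41+28\sqrt7}}\approx0.839 .
\end{equation}
\end{theorem}

The bound in \eqref{linear} is the rate predicted by the linearization. It equals $4/3$ for all $\lambda\ge1$, so the influence of steep exponential tails is a nonlinear effect.

The main difficulty in the proof is to show that no trait keeps growing behind the front. Weak convergence of $\rho^\eps$ to $1$ would not suffice, because a rare trait could grow exponentially by following a single moving dip of $\rho$. We exclude such dips by showing that the measure $\eps^{-1}(1-\rho^\eps)^2dx\,dt$ does not concentrate on paths. Our estimate needs the dominant traits to have comparable diffusivities, and \eqref{H} is used only to ensure this. We do not know whether \eqref{H} can be removed, and we do not prove pointwise convergence of $\rho$ behind the front.

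Section~\ref{s:HJ} deals with the limit problem. We bound $n$ from below in Section~\ref{s:lower}, and from above in Section~\ref{s:upper}, where the theorems are proved. The a priori bounds and the estimate behind the front are established in Section~\ref{s:aux}.

\section{The Hamilton-Jacobi problem}\label{s:HJ}

Let $d$ be the distance on $\HH$ associated with the metric $\theta^{-p}dx^2+d\theta^2$. The least action needed to join $z$ to $z'$ in time $h$ is $d(z,z')^2/(4h)$. Along a path of length $\ell$ issued from $(x,\theta)$, the trait changes by at most $\ell$, and the position by at most $\ell(\theta+\ell)^{p/2}$. Going up by $|x-y|^{1/\nu}$, across and down gives
\begin{equation}\label{dist}
d((x,\theta),(y,\theta))\le3|x-y|^{1/\nu}.
\end{equation}
Paths with bounded action and a fixed endpoint form a compact set for uniform convergence. Moreover, $K$ is lower semicontinuous, and the time spent in a closed set is upper semicontinuous. Hence the infima in \eqref{utau} and \eqref{U} are attained.

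\subsubsection*{Uniqueness of the arrival time}

\begin{lemma}\label{l:holder}
Let $u:(0,\infty)\times\HH\to[0,\infty)$ and $\tau:\R\to[0,\infty]$, with $\tau(0)=0$. Suppose that $u(t,x,\cdot)$ has a zero whenever $t>\tau(x)$, and that for every path on $[s,t]$,
\[
u(t,\gamma(t))\le u(s,\gamma(s))+K(\gamma)-|\{r:r<\tau(x(r))\}| .
\]
Then $|\tau(x)-\tau(y)|\le3|x-y|^{1/\nu}$.
\end{lemma}

\begin{proof}
Let $u(t,x,\theta)=0$ and $\ell=d((x,\theta),(y,\theta))$. Following a geodesic gives $u(t+\ell/2,y,\theta)\le\ell/2$. After that, $u(\cdot,y,\theta)$ decreases at rate at least one until the time $\tau(y)$. As $u\ge0$, we get $\tau(y)\le t+\ell$. Now let $t\downarrow\tau(x)$ and use \eqref{dist}.
\end{proof}

\begin{prop}\label{p:unique}
A profile has at most one arrival time. It satisfies $c|x|^{1/\nu}\le\tau(x)\le3|x|^{1/\nu}$.
\end{prop}

\begin{proof}
The constant path at the origin shows that $\tau(0)=0$, so Lemma~\ref{l:holder} applies to $u_\tau$. If $u_\tau(t,z)=0$, a minimizer satisfies $u_0(\gamma(0))+K(\gamma)\le t$. Thus $|\gamma(0)|\le Ct$, the length is at most $2t$, and $|\gamma|\le Ct$ throughout. This proves the bounds on $\tau$.

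Let $\tau_1,\tau_2$ be arrival times, and let $k$ be the least number such that $\tau_1\le k\tau_2$ and $\tau_2\le k\tau_1$. Suppose that $k>1$. Take $x\neq0$ with $t:=\tau_1(x)<\tau_2(x)$. There is a path $\gamma$ on $[0,t]$, ending at the position $x$, with
\[
u_0(\gamma(0))+K(\gamma)=A_{\tau_1}(\gamma)\le t .
\]
Any path $\tilde\gamma$ that reaches the position $x$ before the time $\tau_2(x)$ can wait there until that time. Since $u_{\tau_2}\ge0$,
\begin{equation}\label{wait}
\tau_2(x)\le u_0(\tilde\gamma(0))+K(\tilde\gamma)+|\{r:r>\tau_2(\tilde x(r))\}| .
\end{equation}
Take $\tilde\gamma(r)=\gamma(kr)$. It is ahead of $\tau_2$ whenever $\gamma$ is ahead of $\tau_1$, so the right side of \eqref{wait} is at most
\[
u_0(\gamma(0))+kK(\gamma)+t-A_{\tau_1}(\gamma)=t+(k-1)K(\gamma)\le kt .
\]
If $K(\gamma)\le t/2$, this gives $\tau_2(x)\le(k+1)t/2$.

Otherwise, put $\sigma=(1-1/k)/2$, and let $[s,t]$ be the longest final interval on which $3|x(r)-x|^{1/\nu}\le\sigma t$. Either $s=0$, or this piece of $\gamma$ has length at least $c_kt$, because $\theta\le Ct$. In both cases its action is at least $c_k't$. We slow down the corresponding piece of $\tilde\gamma$ by the factor $1+\sigma$. The new path ends before the time $(1-\sigma)t$, while $\tau_2\ge(1-\sigma)t$ along the piece by Lemma~\ref{l:holder}. Hence the last term of \eqref{wait} does not increase, and the action drops by at least $c_k''t$.

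We have shown that $\tau_2\le k'\tau_1$ with a constant $k'<k$. The same holds with the indices exchanged, contrary to the choice of $k$.
\end{proof}

If $u_0$ is homogeneous and $\tau$ is its arrival time, then so is $\sigma^{-1}\tau(\sigma^\nu x)$. By uniqueness,
\begin{equation}\label{selfsim}
\tau(x)=(|x|/\alpha_\pm)^{1/\nu}\quad\text{for }\pm x\ge0 .
\end{equation}
If $u_0$ is also even, then $\alpha_+=\alpha_-$ and $U(\alpha_+)=0$. The map $(x,\theta)\mapsto(\sigma^\nu x,\sigma\theta)$ sends the paths in \eqref{U} for $\alpha$ to those for $\sigma^\nu\alpha$, and multiplies the three terms by $\sigma$, $\sigma^2$ and $1$. It follows that $U$ is continuous, strictly increasing, and has exactly one zero.

\subsubsection*{Exponential tails and the optimal trajectories}

For the rest of this section, $p=1$. Given $\lambda\in(0,\infty]$, let $u_0(0,\theta)=\lambda\theta$, with $\infty\cdot0=0$, and let $u_0=\infty$ for $x\ne0$. We write $U_\lambda$ for \eqref{U} and $\alpha(\lambda)$ for its zero, so that $\alpha(\infty)=\alpha^*$. The next lemma reflects the fact, found in \cite{CHMTD}, that $\theta(s)/s\to\infty$ as $s\to0$ along the optimal trajectory for $\lambda=\infty$.

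\begin{lemma}\label{l:slope}
If a minimizer for $U_\lambda(\alpha(\lambda))$ has $\theta(0)=0$, then $\int_0^1\dot x^2/\theta^2\,ds=\infty$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(\lambda)$ and assume, as we may, that $x\ge0$. The function $\theta$ is non-decreasing and concave, since otherwise its running maximum or its least concave majorant has a smaller action. Thus $\theta>0$ on $(0,1]$, and the Euler-Lagrange equation with a free right end is $\dot\theta(s)=\int_s^1\dot x^2/(2\theta^2)$. Stationarity under $\theta\mapsto\sigma\theta$ shows that the first term of the action is twice the second. As $K(\gamma)\le1$,
\begin{equation}\label{virial}
\frac{\alpha^2}{4\theta(1)}\le\int_0^1\frac{\dot x^2}{4\theta}\,ds\le\frac23 .
\end{equation}

Suppose that the integral in the statement is finite. Then $\theta(s)\le Cs$, and the Cauchy-Schwarz inequality gives $x(s)=o(s^{3/2})$ as $s\to0$. Hence $x(s)<\alpha s^{3/2}$ on an interval $(0,s')$, with equality at $s'$. Put $k=\theta(s')/s'\ge\theta(1)$, so that $ks\le\theta(s)\le ks'$ on $[0,s']$. Replacing $x(s)$ by $\alpha s^{3/2}$ on this interval changes the cost by at most
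\[
\Big(\frac{9\alpha^2}{16k}-\frac{\alpha^2}{4k}-1\Big)s'\le\Big(\frac56-1\Big)s'<0,
\]
by \eqref{virial}. This contradicts minimality.
\end{proof}

\begin{prop}\label{p:lambda}
The function $\alpha(\lambda)$ decreases strictly to $\alpha^*$ and satisfies \eqref{linear}.
\end{prop}

\begin{proof}
Let $\lambda<\infty$. Comparing a minimizer with $(x,\theta+\delta)$ and letting $\delta\downarrow0$ gives $\int\dot x^2/(4\theta^2)\le\lambda$. By Lemma~\ref{l:slope}, $\theta(0)>0$. Therefore $U_{\lambda'}(\alpha(\lambda))<0$ for $\lambda'<\lambda$, that is, $\alpha(\lambda')>\alpha(\lambda)$. Also $\alpha(\lambda)\ge\alpha^*$, because $U_\lambda\le U_\infty$. The minimizers have $K\le1$ and $\theta(0)\le1/\lambda$. A limit point as $\lambda\to\infty$ shows that $U_\infty(\lim\alpha(\lambda))\le0$, so $\lim\alpha(\lambda)=\alpha^*$.

Write $l=\bar\lambda$ and $\alpha_l=(3+l^2)/(3\sqrt l)$. Integrating the inequalities
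\[
\frac{\dot x^2}{4\theta}\ge\sqrt l\,\dot x-l\theta,\qquad
\frac{\dot\theta^2}4\ge l(1-s)\dot\theta-l^2(1-s)^2
\]
along a path with $x(0)=0$ and $x(1)=\alpha_l$ yields $\lambda\theta(0)+K(\gamma)\ge\sqrt l\,\alpha_l-l^2/3=1$. Equality holds exactly for
\[
\theta(s)=\frac{1-l^2}{2l}+l(2s-s^2),\qquad
x(s)=\frac1{\sqrt l}\Big((1-l^2)s+2l^2s^2-\frac23l^2s^3\Big).
\]
Hence $U_\lambda(\alpha_l)\ge0$, with equality if and only if this path satisfies $x(s)\ge\alpha_ls^{3/2}$ on $[0,1]$. With $y=\sqrt s$,
\[
x(s)-\alpha_ls^{3/2}=\frac{s(1-y)}{\sqrt l}\Big(1-\frac{l^2}3(3+4y-2y^2-2y^3)\Big).
\]
The maximum of the cubic on $[0,1]$ is $(41+28\sqrt7)/27$, attained at $y=(\sqrt7-1)/3$. This gives \eqref{linear}.
\end{proof}

\section{A lower bound}\label{s:lower}

We rescale the solution by setting
\[
n^\eps=\frac1\eps\,n\Big(\frac t\eps,\frac x{\eps^\nu},\frac\theta\eps\Big),\qquad
u^\eps=-\eps\log n^\eps,\qquad D^\eps=\int\theta^pn^\eps\,d\theta .
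\]
Then $\rho^\eps=\int n^\eps d\theta$, all integrals being over $\theta\ge\eps\unth$. In statements about convergence, $u^\eps$ is extended to $\theta<\eps\unth$ as a constant in $\theta$. With $\nabla=(\theta^{p/2}\partial_x,\partial_\theta)$ and $L=\nabla\cdot\nabla$, we have
\begin{equation}\label{scaled}
\eps n^\eps_t=\eps^2Ln^\eps+(1-\rho^\eps)n^\eps,\qquad
\eps\rho^\eps_t=\eps^2D^\eps_{xx}+(1-\rho^\eps)\rho^\eps .
\end{equation}
For $t>0$ the solution is smooth and positive, and decays rapidly together with its derivatives. Constants $C,c>0$ never depend on $\eps$, and $o(1)$ refers to $\eps\to0$.

Recall that $f^\eps$ $\Gamma$-converges to $f$ if $\liminf f^\eps(\xi_\eps)\ge f(\xi)$ whenever $\xi_\eps\to\xi$, and $f^\eps(\xi_\eps)\to f(\xi)$ for at least one such sequence. The following bounds are proved in Section~\ref{ss:apriori}.

\begin{lemma}\label{l:apriori}
(a) For all $t\ge0$ and $\eps\le1$, we have $n^\eps\le C\eps^{-1}e^{(Ct-c|z|)/\eps}$ and $D^\eps\le C(1+t)^p$.

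(b) Fix $T$ and $a>0$. For $t\le T$ and small $\eps$, we have $n^\eps\le\eps^{-C}$, $\rho^\eps\le C|\log\eps|$ and $\int_a^\infty n^\eps d\theta\le C$. The average of $\rho^\eps(t,\cdot)$ over any interval of length at least $\eps$ is at most $C$.

(c) If $\eps\le t\le T$, $|\theta'-\theta|\le3\eps$ and $|x'-x|\le\eps(\theta+2\eps)^{p/2}$, then
\[
u^\eps(t+\eps,x',\theta')\le u^\eps(t,x,\theta)+C\eps|\log\eps| .
\]

(d) Along a sequence with profile $u_0$, the functions $u^\eps(\eps,\cdot)$ $\Gamma$-converge to $u_0$.
\end{lemma}

Fix a sequence with profile $u_0$, and pass to a subsequence along which $u^\eps$ $\Gamma$-converges on $(0,\infty)\times\HH$ to a function $u$. It is lower semicontinuous, and $u\ge\max(0,c|z|-Ct)$. Put $u(0,\cdot)=u_0$. Let $u^*(t,z)$ be the upper limit of $u^\eps(t',z')$ as $\eps\to0$ and $(t',z')\to(t,z)$. The set
\[
\mathcal O=\{(t,x):t>0,\ \min\nolimits_\theta u(t,x,\theta)>0\}
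\]
is open, and $\rho^\eps\to0$ locally uniformly in $\mathcal O$.

\begin{prop}\label{p:lower}
For $0\le s<t$ and any path $\gamma$ on $[s,t]$,
\[
u^*(t,\gamma(t))\le u(s,\gamma(s))+K(\gamma)-|\{r:(r,x(r))\in\mathcal O\}| .
\]
\end{prop}

\begin{proof}
As in \cite{BHR}, we move a small region adapted to the metric along the path. Rather than build a sub-solution there, we average $\log n^\eps$ over it, in the manner of Nash \cite{Nash}. This requires only averages of $\rho^\eps$.

Let $\psi$ be a probability density, compactly supported in $\{\theta>\eps\unth\}$, with $\psi_t+\nabla\cdot(\psi b)=0$. Since $u^\eps_t=\eps Lu^\eps-|\nabla u^\eps|^2+\rho^\eps-1$, integrating by parts and completing the square gives
\begin{equation}\label{nash}
\frac d{dt}\iint\psi u^\eps\le\iint\psi\Big(\frac14|b-\eps\nabla\log\psi|^2+\rho^\eps-1\Big).
\end{equation}
Fix a probability density $\beta$ on $\R$ that is the square of a smooth function supported in $[-1,1]$. For $z=(x,\theta)$, let $\psi_{z,r}$ be the product of two rescaled copies of $\beta$, with center $(x,\theta+2r)$ and half-widths $r(\theta+2r)^{p/2}$ and $r$. When $z$ and $r$ vary, $\psi_{z,r}$ is transported by the corresponding affine maps, and on its support
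\begin{equation}\label{velocity}
|b|\le\Big(\frac{\dot x^2}{\theta^p}+\dot\theta^2\Big)^{1/2}+C|\dot r|+\frac{Cr|\dot\theta|}{\theta+2r},
\qquad \iint\psi|\nabla\log\psi|^2\le\frac C{r^2}.
\end{equation}

Choose $(s_\eps,z_\eps)\to(s,\gamma(s))$ with $u^\eps(s_\eps,z_\eps)\to u(s,\gamma(s))$, where $s_\eps=\eps$ if $s=0$. By Lemma~\ref{l:apriori}(c), the average of $u^\eps(s_\eps+\eps,\cdot)$ against $\psi_{z_\eps,\eps}$ is at most $u(s,\gamma(s))+o(1)$. Let $r$ grow at unit speed from $\eps$ to a small $\delta$. By Lemma~\ref{l:apriori}(b), $\iint\psi\rho^\eps$ is at most $C|\log\eps|$, and at most $C$ once $r^\nu\ge\eps$. By \eqref{nash}, the average of $u^\eps$ increases by at most $C\delta+o(1)$. At a similar cost we reach $\psi_{\gamma(s),\delta}$ at the time $s+2\delta$. The same steps in the reverse order lead from $\psi_{\gamma(t),\delta}$ at the time $t-2\delta$ to any points converging to $(t,\gamma(t))$.

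In between, we keep $r=\delta$ and let $z$ follow $\gamma$, reparametrized linearly. Let $\eps\to0$ and then $\delta\to0$. The first term of \eqref{nash} contributes at most $K(\gamma)$, by \eqref{velocity} and dominated convergence; note that $\dot\theta=0$ a.e.\ on $\{\theta=0\}$. Next, $\rho^\eps-1\le\rho^\eps(\rho^\eps-1)$, and the right side tends to zero in distributions by \eqref{scaled}. Thus every weak limit of $\rho^\eps$ is at most $1$, and it vanishes in $\mathcal O$. The remaining terms of \eqref{nash} therefore contribute at most minus the integral of $\psi$ over $\mathcal O$. Fatou's lemma as $\delta\to0$ concludes the proof.
\end{proof}

In particular, $u$ is finite for $t>0$ and non-increasing in $t$, and $u(t,0,0)=0$. Hence $\mathcal O=\{0<t<\tau(x)\}$ for a function $\tau$. By Lemma~\ref{l:holder} and the bound $u\ge c|z|-Ct$, this function is continuous and
\begin{equation}\label{taubounds}
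c|x|^{1/\nu}\le\tau(x)\le3|x|^{1/\nu}.
\end{equation}
Running a path slightly faster, and waiting at its end, turns $r\le\tau(x(r))$ into a strict inequality. Therefore
\begin{equation}\label{sub}
u(t,\gamma(t))\le u(s,\gamma(s))+K(\gamma)-A_\tau(\gamma),\qquad0\le s<t,
\end{equation}
and so $u\le u_\tau$.

\section{The upper bound}\label{s:upper}

We now prove that $u\ge u_\tau$. We write
\[
V=1-\rho^\eps,\qquad q^\eps=V^2/\eps .
\]

\subsection{Growth over a short time}

The first estimate uses the exponential weights of Davies \cite{Davies}.

\begin{lemma}\label{l:davies}
Let $\eta\in(0,1)$, $0<h\le t$ and $z\in\HH$. Let $B$ be the $d$-ball about $z$ of radius $4h/\sqrt{\eta(1-\eta)}$. Let $\Lambda^\eps(r)\in[0,1]$ be the least non-negative number such that, for all $w$,
\[
\iint_BV(r,x)w^2\le\eps^2\iint|\nabla w|^2+\Lambda^\eps(r)\iint w^2 .
\]
Then
\begin{equation}\label{step}
u(t,z)\ge\min_{z'}\Big(u(t-h,z')+(1-\eta)\frac{d(z,z')^2}{4h}\Big)-\liminf_\eps\int_{t-h}^t\Lambda^\eps(r)\,dr .
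\end{equation}
\end{lemma}

\begin{proof}
For $\kappa\in(0,h)$, let $\Phi=-(1-\eta)d(z,\cdot)^2/(4(t+\kappa-r))$ and $w=n^\eps e^{\Phi/\eps}$. By \eqref{scaled},
\[
\frac\eps2\frac d{dr}\iint w^2=-\eps^2\iint|\nabla w|^2+\iint(\Phi_r+|\nabla\Phi|^2+V)w^2 .
\]
As $|\nabla d|\le1$, for $r\ge t-h$ the function $\Phi_r+|\nabla\Phi|^2$ is non-positive, and it is at most $-1$ outside $B$. Thus $Y=-\frac\eps2\log\iint w^2$ satisfies $Y'\ge-\Lambda^\eps$. We integrate from $r_0=\max(t-h,\eps)$ to $t+\kappa/2$. The $\Gamma$-convergence and Lemma~\ref{l:apriori}(a) give
\[
\liminf Y(r_0)\ge\min\big(u(t-h,\cdot)-\Phi(t-h,\cdot)\big).
\]
Proposition~\ref{p:lower} gives $u^*(t+\kappa/2,z')\le u(t,z)+d(z,z')^2/(2\kappa)$. Integrating $w^2$ over small neighborhoods of $z$, we deduce that $\limsup Y(t+\kappa/2)\le u(t,z)$. It remains to let $\kappa\to0$.
\end{proof}

Using $\Lambda^\eps\le1$, letting $\eta\to0$ and comparing with Proposition~\ref{p:lower}, we find $u^*\le u+h$ for all small $h$. Hence $u^*=u$. This means that $u$ is continuous for $t>0$ and that $u^\eps\to u$ locally uniformly.

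\subsection{The region behind the front}

Our main lemma concerns the open set
\[
\Omega=\{(t,x):t>\tau(x),\ u(t,x,0)>0\},
\]
where the population has arrived and the zeros of $u(t,x,\cdot)$ stay away from $\theta=0$. It is proved in Section~\ref{ss:main}.

\begin{lemma}\label{l:main}
Let $\mathcal K\subset\Omega$ be compact. There is $C$ such that the following hold for small $\eps$ and all $(t_1,x_1)\in\mathcal K$.

(a) We have $\rho^\eps+\eps|\rho^\eps_x|\le C$ at $(t_1,x_1)$.

(b) There is a smooth probability density $\omega(\theta)$, supported in $[1/C,C]$, with
\[
\eps\int\frac{\omega'^2}\omega\,d\theta\le C,\qquad
\frac1{\sqrt\eps}\int_{|x-x_1|\le4\sqrt\eps}\int\omega\log_+\frac\omega{n^\eps(t_1,x,\theta)}\,d\theta\,dx\le C .
\]

(c) Moreover,
$\displaystyle\lim_{h\to0}\ \limsup_\eps\ \sup_{(t_1,x_1)\in\mathcal K}\ \frac1{\sqrt\eps}\int_{t_1-h}^{t_1}\int_{|x-x_1|\le\sqrt\eps}q^\eps\,dx\,dt=0 .$
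\end{lemma}

Part (b) provides the initial value for a relative entropy of Lotka-Volterra type; compare \cite{JR}. Let $\psi(x,\theta)\ge0$ be smooth and compactly supported in $\{\theta>\eps\unth\}$, and let $\phi=\int\psi\,d\theta$. Set
\[
E_\psi(t)=\iint\Big(\psi\log\frac\psi{\phi n^\eps}-\psi+\phi n^\eps\Big)\ge0,\qquad
I(\psi)=\iint\frac{|\nabla\psi|^2}\psi .
\]
Both functionals are subadditive in $\psi$, by convexity and homogeneity. From \eqref{scaled},
\[
E_\psi'=-\eps\iint\psi|\nabla\log n^\eps|^2+\eps\iint\nabla\psi\cdot\nabla\log n^\eps-\int\phi q^\eps+\eps\int\phi''D^\eps ,
\]
and therefore
\begin{equation}\label{entropy}
E_\psi'+\int\phi q^\eps+\frac\eps2\iint\psi|\nabla\log n^\eps|^2\le\frac\eps2I(\psi)+C\eps(1+t)^p\int|\phi''| .
\end{equation}

We first show that there is no growth in $\Omega$.

\begin{prop}\label{p:path}
For $t>0$ and $z\in\HH$, there is a path $\gamma$ on $[0,t]$ with $\gamma(t)=z$ such that, for all $s\in[0,t]$,
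\begin{equation}\label{super}
u(t,z)\ge u(s,\gamma(s))+K(\gamma|_{[s,t]})-|\{r\in[s,t]:(r,x(r))\notin\Omega\}| .
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta\in(0,1/2)$. Let $h=t/N$, $s_j=jh$ and $z_N=z$. Given $z_j=(x_j,\theta_j)$, let $z_{j-1}$ be a minimizer in \eqref{step} at $(s_j,z_j)$, and let $e_j\in[0,h]$ be the lower limit appearing there. Joining these points by geodesics gives a path $\gamma_N$ with
\begin{equation}\label{discrete}
u(t,z)\ge u(s_i,z_i)+(1-\eta)K(\gamma_N|_{[s_i,t]})-\sum_{j>i}e_j .
\end{equation}
The actions are bounded, uniformly in $N$ and $\eta$. So a subsequence of $\gamma_N$ converges uniformly to a path $\gamma^\eta$.

Consider the steps for which $(s_j,x_j)$ lies in a fixed compact subset of $\Omega$. The ball in Lemma~\ref{l:davies} projects into $\{|x-x_j|\le C_\eta h\}$. By Lemma~\ref{l:main}(a), there is $Q_0>0$ such that $|V(r,\cdot)|\le\eta$ on this interval whenever
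\[
\int_{|x-x_j|\le2C_\eta h}q^\eps(r,x)\,dx\le Q_0 .
\]
At such times $\Lambda^\eps(r)\le\eta$. By Lemma~\ref{l:main}(c) and Chebyshev's inequality, the measure of the other times in $[s_{j-1},s_j]$ has an upper limit in $\eps$ that is $o(h)$ as $h\to0$. Thus $e_j\le\eta h+o(h)$, uniformly over these steps.

Letting $N\to\infty$ in \eqref{discrete}, we obtain \eqref{super} for $\gamma^\eta$, with the factor $1-\eta$ in front of $K$ and an error $\eta t$. As the complement of $\Omega$ is closed, any limit point of $\gamma^\eta$ as $\eta\to0$ satisfies \eqref{super}.
\end{proof}

Next we identify $\Omega$. This is where \eqref{H} enters.

\begin{lemma}\label{l:omega}
We have $\Omega=\{(t,x):t>\tau(x),\ x\ne0\}$.
\end{lemma}

\begin{proof}
Let $t_*(x)=\inf\{t>0:u(t,x,0)=0\}$. This function is lower semicontinuous, $t_*\ge\tau$, and $\Omega=\{\tau(x)<t<t_*(x)\}$. We know that $t_*(0)=0$. Suppose that $t_*(x_0)<\infty$ for some $x_0\neq0$. For large $M$, the function $t_*(x)+M|x-x_0|$ attains its minimum at some $x_1\ne0$. With $t_1=t_*(x_1)>0$,
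\begin{equation}\label{cone}
t_*(x)\ge t_1-M|x-x_1|\quad\text{for all }x .
\end{equation}

Let $\gamma$ be given by Proposition~\ref{p:path} at $(t_1,x_1,0)$, where $u$ vanishes. Then $K(\gamma|_{[s,t_1]})\le t_1-s$, and so $|x(s)-x_1|\le(2(t_1-s))^\nu$. Since $\nu>1$, \eqref{cone} shows that $s<t_*(x(s))$ on some interval $(s_0,t_1)$. Take $s_0\ge0$ minimal. On $[s_0,t_1]$, inequality \eqref{super} reads
\begin{equation}\label{calib}
0\ge u(s_0,\gamma(s_0))+K(\gamma|_{[s_0,t_1]})-A_\tau(\gamma|_{[s_0,t_1]}) .
\end{equation}
If $\theta(\cdot)$ failed to be non-decreasing on this interval, replacing it by its running maximum would lower the action, and \eqref{sub} would produce a negative value of $u$. As $\theta(t_1)=0$, it follows that $\gamma\equiv(x_1,0)$ on $[s_0,t_1]$. In particular $s_0<t_*(x(s_0))$, and minimality forces $s_0=0$. Now \eqref{calib} gives $u_0(x_1,0)\le\tau(x_1)$.

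For $y$ near $x_1$, follow a geodesic from $(y,0)$ to $(x_1,0)$ in time $\tau(x_1)/2$, and wait there until the time $\tau(x_1)$. This path stays ahead of the front. By \eqref{sub} and \eqref{dist},
\[
0\le u_0(y,0)+C|y-x_1|^{2/\nu}-\tau(x_1)\le u_0(y,0)-u_0(x_1,0)+C|y-x_1|^{2/\nu},
\]
which contradicts \eqref{H}.
\end{proof}

\subsection{The neighborhood of $x=0$}

Near $x=0$, traits of many different sizes occur. We treat each dyadic region on the time scale at which it was invaded.

\begin{lemma}\label{l:axis}
For every $T>1$,
$\ \displaystyle\lim_{\delta\to0}\limsup_\eps\int_{1/T}^T\int_{|x|\le\delta}q^\eps\,dx\,dt=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:main}(b) holds for $t_1=7$ and $1/4\le|x_1|\le2$, with a single constant, for \emph{all} small $\eps$. Indeed, by \eqref{taubounds} and Lemma~\ref{l:omega}, every sequence $\eps\to0$ has a subsequence for which these points lie in $\Omega$, so no sequence can make the constant blow up.

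Fix a cutoff $\phi$ that equals $1$ for $1/2\le|x|\le1$ and is supported in $1/4<|x|<2$. We choose it so that it is a sum of $O(\eps^{-1/2})$ smooth functions $\phi_i\geq0$, supported in intervals of length $\sqrt\eps$, with $|(\sqrt{\phi_i})'|\le C\eps^{-1/2}$. Let $\omega_i$ be the corresponding densities, and $\psi=\sum\phi_i\omega_i$. Subadditivity and Lemma~\ref{l:apriori}(b) give $E_\psi(7)+\eps I(\psi)\le C$. By \eqref{entropy}, for all $T'\ge7$,
\[
\int_7^{T'}\int_{1/2\le|x|\le1}q^\eps\le C(T'+\eps T'^{\,1+p}).
\]
We apply this with $\eps/s$ in place of $\eps$ and with $T'=T/s$, where $\eps^{1/\nu}\le s\le1/(7T)$. After a change of variables,
\[
\int_{1/T}^T\int_{s^\nu/2\le|x|\le s^\nu}q^\eps\le C_T\big(s^{p/2}+\eps s^{-\nu}\big).
\]
Summing over dyadic values of $s^\nu$, we see that for $N\ge1$ the region $N\eps\le|x|\le\delta$ contributes at most $C_T(\delta^{p/(2\nu)}+1/N)$.

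For the region $|x|\le N\eps$, use \eqref{entropy} with $\psi=\phi(x/(N\eps))\omega(\theta)$. Now $\phi$ is the square of a cutoff equal to $1$ on $[-1,1]$, and $\omega$ is a copy of $\beta$ supported in $[\eta,2\eta]$. The right side of \eqref{entropy} is at most $C_T/N+o(1)$, and
\[
E_\psi(1/T)\le CN\max_{\theta\le2\eta}u(1/T,0,\theta)+o(1).
\]
Since $u(1/T,0,0)=0$, we conclude by letting $\eps\to0$, $\eta\to0$, $N\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[{\bf Proof of Theorem~\ref{t:HJ}}]
We return to \eqref{discrete}, and consider the steps with $s_{j-1}\ge\delta$, $\theta_j\ge\delta$ and $|x_j|\le\delta'$. For small $h$, their balls lie in $\{\theta\ge\delta/2,\ |x|\le2\delta'\}$. Let $Q(r)=\int_{|x|\le2\delta'}q^\eps(r,x)dx$. We use $V\le\eta+V^2/\eta$ and $\|w\|_\infty^2\le2\|w\|_2\|w_x\|_2$, with norms taken in $x$. For each $\theta\ge\delta/2$,
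\[
\int_{|x|\le2\delta'}Vw^2dx\le\eps^2\theta^p\|w_x\|_2^2+\Big(\eta+\frac{Q^2}{\eta^2(\delta/2)^p}\Big)\|w\|_2^2 .
\]
As $\Lambda^\eps\le1$, it follows that $\Lambda^\eps\le2\eta+C_{\eta,\delta}Q$. The sum of $e_j$ over these steps is thus at most
\[
2\eta t+C_{\eta,\delta}\limsup_\eps\int_\delta^tQ(r)\,dr .
\]
We let $N\to\infty$, then $\delta'\to0$ using Lemma~\ref{l:axis}, and then $\delta\to0$. This removes the times at which $x=0$ and $\theta>0$ from the last term of \eqref{super} for $\gamma^\eta$. By Lemma~\ref{l:omega}, the times that remain are those with $r\le\tau(x(r))$ or $\gamma^\eta(r)=0$. This condition is closed, so we may let $\eta\to0$.

If the limiting path visits the origin, we apply the inequality from its last visit on, and replace the earlier part by the constant path at the origin, which costs nothing. In either case we find a path with
\[
u(t,z)\ge u_0(\gamma(0))+K(\gamma)-A_\tau(\gamma).
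\]
Together with \eqref{sub}, this shows that $u=u_\tau$, so $\tau$ is an arrival time. By Proposition~\ref{p:unique}, the limit does not depend on the subsequence.

We already know that $\rho^\eps\to0$ in $\mathcal O$. Let $(t_1,x_1)$ range over a compact subset of $\Omega$, put $y=(x-x_1)/\sqrt\eps$, and let $\phi\in C_c^\infty(-1,1)$. By Lemma~\ref{l:main}(c),
\[
\frac1\eps\int_{t_1-\eps}^{t_1}\int_{-1}^1|V|\,dy\,dt\le C\Big(\int_{t_1-\eps}^{t_1}\int_{-1}^1q^\eps\,dy\,dt\Big)^{1/2}\to0 .
\]
So the time average of $\int\phi V\,dy$ over $[t_1-\eps,t_1]$ tends to zero. Its oscillation on this interval also tends to zero, by \eqref{scaled} and Lemma~\ref{l:main}(a). Hence $\int\phi V(t_1)\,dy\to0$ uniformly. As $V$ is bounded here, the same holds with $\phi=\1_{[-1,1]}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:rate}}]
The form of $\tau$ and the characterization of $\alpha_+$ were obtained in \eqref{selfsim} and the lines after it. Apply Theorem~\ref{t:HJ} at $t=1$, along an arbitrary sequence. Together with Lemma~\ref{l:apriori}(a), it shows that $\rho^\eps(1,\cdot)\to0$ uniformly for $x\ge\alpha_++\delta$. It also shows that $\rho^\eps(1,\cdot)$ exceeds $m$ within distance $\sqrt\eps$ of $\alpha_+-\delta$. Thus $\eps^\nu X_m(1/\eps)\to\alpha_+$.
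\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:tail}}]
If $\theta^{-1}\log\mathcal T(\theta)\to-\lambda\in[-\infty,0)$, then the only profile is the one used to define $U_\lambda$. Theorem~\ref{t:rate} and Proposition~\ref{p:lambda} give (ii) and the sufficiency in (i).

If $\theta^{-1}\log\mathcal T(\theta)$ does not tend to $-\infty$, then $\mathcal T(1/\eps)\ge e^{-C/\eps}$ along a sequence. By \eqref{data}, half of this mass lies in $1\le\eps\theta\le C'$. Hence some profile $u_0$ is finite at a point $(0,\theta_0)$ with $\theta_0\ge1$. Suppose that $\limsup X_m(t)/t^{3/2}\le\alpha^*$. By Theorem~\ref{t:HJ}, the arrival time of $u_0$ satisfies $\tau(x)\ge(x/\alpha^*)^{2/3}$ for $x\ge0$. Let $(x,\theta)$ be a minimizer for $U_\infty(\alpha^*)=0$ with $x\ge0$. The path $s\mapsto(t^{3/2}x(s/t),\,t\theta(s/t)+\theta_0)$ has cost in \eqref{utau} at most
\[
u_0(0,\theta_0)-\theta_0\int_0^1\frac{\dot x^2}{4\theta(\theta+\theta_0/t)}\,ds .
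\]
By Lemma~\ref{l:slope}, this tends to $-\infty$ as $t\to\infty$, contradicting $u_\tau\ge0$.
\end{proof}

\section{Proofs of the auxiliary estimates}\label{s:aux}

We will use the following description of the diffusion generated by $L$ and by its rescalings. The trait $\theta_s$ is a reflected Brownian motion. Given its path, the displacement in space has density $G_{\Sigma_s}$, where
\[
G_a(x)=\frac{e^{-x^2/(4a)}}{\sqrt{4\pi a}},\qquad\Sigma_s=\int_0^s\theta_r^p\,dr .
\]

\subsection{The a priori bounds -- the proof of Lemma~\ref{l:apriori}}\label{ss:apriori}

We work in the original variables. The function $\Phi=(1+x^2+(\theta-\unth)^{2\nu})^{1/(2\nu)}$ is comparable to $|z|$ and satisfies the Neumann condition, and both $|\nabla\Phi|$ and $L\Phi$ are bounded. Since $n_t\le Ln+n$, the maximum principle gives $n\le Ce^{Ct-c\Phi}$. This is the first bound in (a).

For $x_0\in\R$ and $\Lambda\ge\unth$, let
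\[
w(x,\theta)=\Big(1+\frac{(x-x_0)^2}{\Lambda^p}+\frac{(\theta-\unth)^{2\nu}}{\Lambda^{2\nu}}\Big)^{-1},\qquad M(t)=\iint wn .
\]
We have $|w_{xx}|\le Cw^2\Lambda^{-p}$, $\theta^p\le C\Lambda^p/w$ and $|w_{\theta\theta}|\le Cw$, so $Lw\le Cw$. Also $\int wn\,d\theta\le w(x,\unth)\rho$, and $\int w(x,\unth)dx=\pi\Lambda^{p/2}$. The Cauchy-Schwarz inequality then gives $M'\le CM-M^2/(\pi\Lambda^{p/2})$. As $\rho(0,\cdot)$ is bounded,
\begin{equation}\label{mass}
M(t)\le C\Lambda^{p/2}\quad\text{for all }t\ge0 .
\end{equation}

Consider a trait path that starts at $\theta$ and has $\theta_1\in[\Lambda,2\Lambda]$. With $Z=1+\max_{s\le1}|\theta_s-\theta|$, we have $\Lambda/(CZ)\le\theta_s\le CZ\Lambda$ on $[0,1]$. Hence
\[
G_{\Sigma_1}(x-x_0)\le CZ^C\Lambda^{-p/2}w(x,\theta).
\]
All moments of $Z$ are bounded uniformly in $\theta$, and $n(t)\le e\cdot e^Ln(t-1)$. So \eqref{mass} yields
\begin{equation}\label{block}
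\int_\Lambda^{2\Lambda}n(t,x_0,\theta)\,d\theta\le C
\end{equation}
for $t\ge1$. For $t\le1$, this follows from the exponential bound.

Traits larger than $C(1+t)$ are controlled by the exponential bound. Summing \eqref{block} over the remaining dyadic $\Lambda$ gives the bounds on $D^\eps$, $\rho^\eps$ and $\int_a^\infty n^\eps d\theta$. The bound on the averages of $\rho^\eps$ is \eqref{mass} with $\Lambda=C/\eps$. The total mass grows at most polynomially and the kernel of $e^L$ is bounded, whence $n^\eps\le\eps^{-C}$. This proves (a) and (b).

By (b), for $1\le t\le T/\eps$ and $s\le2$, the ratio of $n(t-1+s)$ to $e^{sL}n(t-1)$ lies between $\eps^C$ and $e^2$. Near a point $(x,\theta)$, we divide the space variable by $\theta^{p/2}$ and reflect evenly across $\unth$. Then $L$ becomes an operator in divergence form that is uniformly elliptic on balls of fixed radius, with constants independent of the point. The parabolic Harnack inequality \cite{Moser} bounds the supremum of a positive solution on such a ball at $s=1$ by a constant times its infimum at $s=2$. This gives (c).

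Finally, $\rho$ is bounded for $t\le1$, so $n(1)$ is comparable to $e^Ln_0$. The kernel of $e^L$ is symmetric and bounded. Locally uniformly in the rescaled variables, the probability of moving by a rescaled distance $r/2$ in unit time is $O(e^{-c_r/\eps^2})$. Hence $n^\eps(\eps,\cdot)\le C\eps^{-1}(\mu_\eps(B_r(z))+e^{-c_r/\eps^2})$ on $B_{r/2}(z)$, while $\sup_{B_{2r}(z)}n^\eps(\eps,\cdot)\ge\eps^C\mu_\eps(B_r(z))$. This proves (d). \qed

\subsection{Saturation behind the front -- the proof of Lemma~\ref{l:main}}\label{ss:main}

We drop the superscript $\eps$. All estimates are uniform in $(t_1,x_1)\in\mathcal K$. Choose $\sigma\in(0,1)$ so that the closed $4\sigma$-neighborhood $\mathcal K'$ of $\mathcal K$, in the maximum norm, lies in $\Omega$. By the locally uniform convergence of $u^\eps$ and Lemma~\ref{l:apriori}(a), there are $0<3a<b$ such that
\begin{equation}\label{window}
n\le e^{-c/\eps-\theta}\quad\text{for }(t,x)\in\mathcal K',\ \theta\notin[3a,b].
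\end{equation}
For $\theta>b$, we may assume that this holds for all $x$. By Lemma~\ref{l:apriori}(b), $\rho\le C$ on $\mathcal K'$ and $\rho\le C|\log\eps|$ elsewhere.

\subsubsection*{The gradient bound}

Let $\xi=(x-x_1)/\eps$, and measure time in units of $\eps$. The generator becomes $\theta^p\partial_\xi^2+\eps^2\partial_\theta^2$, and Duhamel's formula gives
\[
\eps|\rho_x(t_1,x_1)|\le\iint n(t_1-\eps)\,\E_\theta|G'_{\Sigma_1}(\xi)|\,d\xi\,d\theta
+\int_0^1\iint|Vn|(t_1-\eps s)\,\E_\theta|G'_{\Sigma_s}(\xi)|\,d\xi\,d\theta\,ds .
\]
For trait paths that start in $[3a,b]$ and move by less than $a$, we have $|G'_{\Sigma_s}|\le Cs^{-1/2}G_{Cs}$. Their contribution is bounded, because $\rho\le C(1+|\xi|)$. For all paths, $|G'_{\Sigma_s}|\le C\eps^{-p/2}s^{-1/2}G_{2\Sigma_s}$, and $n\le\eps^{-C}$. The other contributions are therefore exponentially small. Indeed, each of them involves either \eqref{window}, or a trait path that moves by $a$, or the Gaussian tail $|\xi|\ge\sigma/\eps$ with $\Sigma_s\le C$. This proves (a).

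\subsubsection*{A family of test functions}

From now on we use $y=(x-x_1)/\sqrt\eps$ and $W=V/\eps$. Equations \eqref{scaled} become
\begin{equation}\label{W}
n_t=\theta^pn_{yy}+\eps n_{\theta\theta}+Wn,\qquad W=q+\rho_t-D_{yy},
\end{equation}
and we have $\rho\le C(1+|y|)$ and $D\le C$ for $t\in[t_1-4\sigma,t_1]$.

Let $J\subset[t_1-4\sigma,t_1)$ be a closed interval. Let $\kappa(s,y,\theta)\ge0$ be supported in $J\times[-2,2]\times[2a,2b]$, and assume that $f=\kappa n/|J|$ has total mass at most $C$. We release particles with intensity $f$ and let them move with the generator $\theta^p\partial_y^2+\eps\partial_\theta^2$. Each particle is conditioned on the event that its trait moves by less than $a$ within the time $4\sigma$. This event has probability $1-O(e^{-c/\eps})$, and on it $\Sigma_s$ is comparable to $s$.

Let $\psi(t,y,\theta)$ be the density of particles. For $i=0,1$, set
\begin{equation}\label{R}
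R_i(t,y)=\int\theta^{ip}\psi\,d\theta
=\int_{s<t}\iint f(s,y',\theta)\,\E_\theta\big[\theta_{t-s}^{ip}G_{\Sigma_{t-s}}(y-y')\big]\,dy'd\theta\,ds .
\end{equation}
Then $R=R_0$ solves $R_t=\int f\,d\theta+\partial_y^2R_1$. We claim that
\begin{equation}\label{jensen}
\iint\psi\log\frac n\psi\,\Big|_{t=t_1}\ \ge\ \int_{t\le t_1}\int RW\,dy\,dt-\iiint f\log\kappa-o(1).
\end{equation}
To see this, write the Feynman-Kac formula for $n(t_1)$ from the time $s$, average it over $s\in J$, and keep only the paths of our particles. This shows that $n(t_1)$ is at least the density of particles counted with the weights $(1-o(1))\kappa^{-1}\exp(\int_s^{t_1}W)$, where $\kappa$ is evaluated at the point of release. Jensen's inequality, conditionally on the final point, gives \eqref{jensen}.

\subsubsection*{The entropy bound}

Take $J=[t_1-2\sigma,t_1-\sigma]$, and let $\kappa$ be the indicator of $J\times[-1,1]\times[3a,b]$.

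The mass of $f$ is bounded below. Indeed, $u(t_1-2\sigma,x_1,\cdot)$ has a zero $\theta_*\in[3a,b]$. Apply \eqref{nash} on $J$ to a stationary product of copies of $\beta$, of half-width $\sqrt\eps$, centered at $(x_1,\theta_*)$. This gives $\int_J\int\beta(y)(\rho-1)\,dy\,dt\ge-o(1)$, and the claim follows from \eqref{window}.

Next we show that
\begin{equation}\label{maxreg}
\|\partial_y^2R_i\|_{L^2((t_1-2\sigma,t_1)\times\R)}\le C,\qquad i=0,1 .
\end{equation}
We use this in the spirit of the duality estimates of Pierre and Schmitt \cite{PS}. Replacing the expectation in \eqref{R} by $\theta^{ip}G_{\theta^p(t-s)}$ changes its second derivative by at most $C\sqrt{\eps/(t-s)}\,G_{C(t-s)}$. This kernel is integrable and $\int f\,d\theta\le C$, so the error is bounded in $L^2$. After the replacement, the Fourier transform of $-\partial_y^2R_i$ in $(t,y)$ is
\[
\int_{3a}^bk_\theta\,\hat f(\cdot,\cdot,\theta)\,d\theta
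=k_{3a}\hat F_{3a}+\int_{3a}^b(\partial_\theta k_\theta)\,\hat F_\theta\,d\theta,
\qquad k_\theta(\varsigma,\xi)=\frac{\theta^{ip}\xi^2}{\sqrt{-1}\,\varsigma+\theta^p\xi^2},
\]
where $F_\theta=\int_\theta^bf\,d\theta'$. The multipliers $k_\theta$ and $\partial_\theta k_\theta$ are uniformly bounded, and $0\le F_\theta\le C\1_{J\times[-1,1]}$. Plancherel's theorem gives \eqref{maxreg}. For $|y|\ge2$, formula \eqref{R} gives directly $|\partial_y^2R_i|\le Ce^{-cy^2}$. Also $R\le Ce^{-cy^2}$ everywhere.

By \eqref{W} and $q\ge0$,
\[
\iint RW\ge\int R\rho\,\Big|_{t_1}-\iiint f\rho-\iint\big(\rho\,\partial_y^2R_1+D\,\partial_y^2R_0\big)\ge-C .
\]
Hence \eqref{jensen} gives $\iint\psi\log(\psi/n)\le C$ at the time $t_1$. The negative part of the integrand is at most $2\sqrt{\psi n}$, whose integral is at most $2\int\sqrt{R\rho}\,dy\le C$. Thus $\iint\psi\log_+(\psi/n)\le C$.

Let $\omega$ be the normalized $\theta$-marginal of $f$, convolved with $\eps^{-1/2}\beta(\cdot/\sqrt\eps)$. It is supported in $[2a,2b]$, and $\eps\int\omega'^2/\omega\le C$ by convexity. Over a time in $[\sigma,2\sigma]$, the transition density from $(y',\theta')$ to $(y,\theta)$ is at least $c\eps^{-1/2}$ when $|y-y'|\le5$ and $|\theta-\theta'|\le\sqrt\eps$. Therefore $\psi(t_1,y,\theta)\ge c\,\omega(\theta)$ for $|y|\le4$. Since $s\mapsto s\log_+(s/n)$ is non-decreasing, (b) follows.

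\subsubsection*{The dissipation does not concentrate in time}

We will find an interval of small dissipation shortly before $t_1$, and use \eqref{jensen} to carry this smallness up to $t_1$.

Let $\omega$ be the density constructed above, with $t_1-\sigma$ in place of $t_1$. Define
\[
v=\int\omega\log\frac n\omega\,d\theta,\qquad
g=1+q+\int\omega\big(\theta^p(\partial_y\log n)^2+\eps(\partial_\theta\log n)^2\big)d\theta .
\]
Apply \eqref{entropy} to the product of $\omega$ and the square of a cutoff in $y$, equal to $1$ on $[-3,3]$ and supported in $(-4,4)$. The entropy density is $\rho-1-v\ge0$, and we obtain
\begin{equation}\label{g}
\sup_{t_1-\sigma\le t\le t_1}\int_{-3}^3|v|\,dy+\int_{t_1-\sigma}^{t_1}\int_{-3}^3g\,dy\,dt\le C .
\end{equation}
Multiplying the equation for $\log n$ by $\omega$ and integrating in $\theta$ gives a second expression for $W$:
\begin{equation}\label{Wv}
W=v_t-j_y-e,\qquad j=\int\omega\theta^p\partial_y\log n\,d\theta,\qquad v_y^2+j^2+|e|\le Cg .
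\end{equation}
In particular, on $[t_1-\sigma,t_1]\times[-3,3]$, the function $v$ is bounded in $L^2$, and $\rho\to1$ in $L^2$.

Fix a large integer $N$. Below, constants do not depend on $N$, and $o(1)$ is taken with $N$ fixed. No time belongs to more than two of the intervals $[t_1-2N^{-k},t_1-N^{-k-1}]$, $1\le k\le N^2$. By \eqref{g}, there are $H=N^{-k}$, $h=H/N$ and $t_2\in[t_1-2h,t_1-h]$ such that
\begin{equation}\label{quiet}
\int_{t_1-2H}^{t_1-h}\int_{-3}^3g\le\frac C{N^2},\qquad\int_{-3}^3g(t_2,y)\,dy\le\frac C{NH}.
\end{equation}
Let $0\le\phi\le1$ equal $1$ on $[-1,1]$ and be supported in $\mathcal I=[-1-\sqrt H,1+\sqrt H]$, with $|\phi'|^2+|\phi''|\le C/H$. We now release particles with
\[
J=[t_1-2H,t_1-H],\qquad\kappa=\frac{\phi(y)}{\tilde\rho(s,y)}\1_{[2a,2b]}(\theta)\ \text{ for }s\in J,\qquad\tilde\rho=\int_{2a}^{2b}n\,d\theta ,
\]
so that $\int f\,d\theta=\phi\1_J/H$. Jensen's inequality gives $\log\tilde\rho\ge v$, and $\tilde\rho\to1$ in $L^2$ by \eqref{window}. As $v$ is bounded in $L^2$, it follows that $\iiint f\log\kappa\le o(1)$.

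We first bound the left side of \eqref{jensen}. By \eqref{R}, $R\le C\exp(-c\,{\rm dist}(y,\mathcal I)^2/H)$, and $\int R(t_1)\,dy=\int\phi\,dy$. Using $-R\log R\le1-R$ on $\mathcal I$ and $-R\log R\le C\sqrt R$ outside, we find, at the time $t_1$,
\begin{equation}\label{left}
\iint\psi\log\frac n\psi\le\int R\log\frac\rho R\le\int R(\rho-1)+C\sqrt H .
\end{equation}

For $t\in[t_2,t_1]$, all particles have age at least $H/2$. Hence $R\ge c$ on $[-1,1]$, and $|R_t|+|R_{yy}|\le CH^{-1}e^{-cy^2}$. Integrating by parts in \eqref{W},
\[
\int_{t_2}^{t_1}\int RW=\int_{t_2}^{t_1}\int Rq+\Big[\int R(\rho-1)\Big]_{t_2}^{t_1}+O(1/N).
\]
By \eqref{quiet}, the boundary term at $t_2$ is $o(1)+O(e^{-c/H})$. The one at $t_1$ cancels with the integral in \eqref{left}. So \eqref{jensen} becomes
\begin{equation}\label{almost}
c\int_{t_2}^{t_1}\int_{-1}^1q\le-\int_{t_1-2H}^{t_2}\int RW+\frac C{\sqrt N}+o(1).
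\end{equation}

It remains to estimate the integral on the right. Put
\[
\chi(t)=\frac{|J\cap(-\infty,t]|}H,\qquad S=\int_{t_1-2H}^t\partial_yR_1\,dt',\qquad\text{so that}\quad R=\chi\phi+S_y .
\]
Formula \eqref{R} gives $|R_i|\le C$ and $|\partial_yR_i|\le C/\sqrt H$. Therefore
\begin{equation}\label{S}
|S|\le C\sqrt H,\qquad|S_y|\le C,\qquad|S_t|+|S_{yy}|\le C/\sqrt H .
\end{equation}
For $|y|\ge2$, the functions $R$, $S$, $R_t$, $S_t$, $R_y$ and $R_{yy}$ are $O(e^{-cy^2/H})$. Let $\zeta$ be a cutoff equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. We split
\[
R=R^\flat+\zeta S_y,\qquad R^\flat=\chi\phi+(1-\zeta)R\ge0 .
\]
All time integrals below are over $[t_1-2H,t_2]$.

For the first part we use \eqref{W}. Recall that $\rho\to1$ in $L^2$ for $|y|\le3$, both in space-time and at the time $t_2$, and note that $\iint\chi|\phi''|\le C\sqrt H$. Integration by parts gives
\[
\iint R^\flat W\ge\iint R^\flat\big((\rho-1)_t-D_{yy}\big)\ge-C\sqrt H-o(1).
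\]
For the second part we use \eqref{Wv}:
\[
\iint\zeta S_yW=-\int S\,(\zeta v)_y\Big|_{t_2}+\iint S_t\,(\zeta v)_y+\iint(\zeta S_y)_y\,j-\iint\zeta S_y\,e .
\]
The terms containing $\zeta'$ are $O(e^{-c/H})$, by \eqref{g}. Apart from them, \eqref{quiet}, \eqref{S} and the Cauchy-Schwarz inequality bound the four integrals by $C/\sqrt N$, $C/N$, $C/N$ and $C/N^2$, respectively.

We insert these bounds into \eqref{almost}. Since $t_1-t_2\ge h_N:=N^{-N^2-1}$,
\[
\limsup_\eps\ \sup_{\mathcal K}\int_{t_1-h_N}^{t_1}\int_{-1}^1q\,dy\,dt\le\frac C{\sqrt N}.
\]
Letting $N\to\infty$ proves (c). \qed

\end{document}
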